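\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cpt}{\mathbb{CP}^2}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\ms}{\mathbf{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\e}{\epsilon}
\newcommand{\Si}{\Sigma}
\newcommand{\res}{\,\llcorner\,}
\newcommand{\dimh}{\dim_{\mathcal{H}}}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{fact}[lem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ques}{Question}

\title[Persistent singular sets in every homology class]{Area-minimizing submanifolds have persistent singular sets in every nonzero homology class}
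\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d,c\ge3$. We prove that every nonzero $d$-dimensional integral homology class on a closed $(d+c)$-manifold admits an open set of metrics in which all its area-minimizing representatives have singular sets of dimension at least $\max\{d-5,d-c\}$. Liu proved this for smoothly representable classes on oriented manifolds. Our open set is reached from an arbitrary metric by a conformal change inside one small ball, and the bound $d-5$ holds on a $C^0$-open set. For classes of embedded submanifolds we show that the bound is attained exactly on an open set of metrics, as Liu conjectured.
\end{abstract}
\maketitle

\section{Introduction}
Area can always be minimized in a homology class, and the minimizer is nearly a submanifold. These are the theorems of Federer--Fleming \cite{FF} and Almgren \cite{Alm}:
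\begin{quote}
\emph{On a closed Riemannian manifold, each integral homology class contains an integral current of least area. Away from a closed set of codimension at least $2$ in it, this current is a smooth submanifold with integer multiplicities.}
\end{quote}
Complex subvarieties show that singularities do occur, but K\"ahler metrics are very special. White \cite[Problem 5.16]{Prob} posed the following problem.
\begin{ques}
Are area-minimizing representatives smooth when the metric is generic?
\end{ques}
The answer is yes for surfaces \cite{Wh} and for hypersurfaces of dimension at most $10$ \cite{HS,Sm,CMS,CMSW}. In general it is no, and the failure is measured as follows.

\begin{defn}
Throughout, $M$ is a closed smooth manifold of dimension $d+c$, not necessarily orientable, and $[\Si]\in H_d(M,\Z)$. All metrics are smooth. A \emph{$g$-minimizer} is an integral current of least $g$-area in $[\Si]$. We write $\inf\dimh\sing([\Si],g)$ for the infimum of the Hausdorff dimensions of the singular sets of all $g$-minimizers. The empty set has dimension $-1$.
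\end{defn}

The strongest result so far for integral homology is due to Liu \cite[Theorem 2]{Liu}:
\begin{quote}
\emph{Suppose that $d,c\ge3$, that $M$ is oriented, and that $[\Si]\neq0$ is an integer combination of disjoint embedded submanifolds. Then
\begin{equation}\label{liu}
\inf\dimh\sing([\Si],g)\ge\max\{d-5,d-c\}
\end{equation}
for all $g$ in a nonempty open set of metrics.}
\end{quote}
Liu has since proved a mod $2$ analogue \cite{Liu2}, where the dimension bound again requires a smooth representative. By Thom \cite{Thom}, such a representative need not exist. In that case topology forces some singularity, but never more than a $(d-5)$-dimensional set \cite{ABCD}. Liu also conjectured \cite[Conjecture 2]{Liu} that the right side of \eqref{liu} is an upper bound in generic metrics, and that it is attained on an open set.

Our first result removes the hypotheses on $M$ and $[\Si]$, and finds the open set next to any given metric.

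\begin{thm}\label{tall}
Let $d,c\ge3$, and let $s\ge0$ be either $d-5$ or $d-c$. Let $[\Si]$ be any nonzero class, $g$ any metric, and $U$ any open set that meets the support of some $g$-minimizer. Then there are $f\in C_c^\infty(U)$ and a $C^2$-neighborhood $\Omega$ of $e^{2f}g$ such that, for every $h\in\Omega$, the singular set of every $h$-minimizer contains a $C^1$ embedded $s$-dimensional ball.

In particular, for every nonzero class, \eqref{liu} holds on an open set of metrics that meets every conformal class.
\end{thm}

Liu's argument controls two derivatives of the metric. For the bound $d-5$ none are needed.

\begin{thm}\label{tczero}
Let $d\ge5$, $c\ge3$, and let $[\Si],g,U$ be as in Theorem \ref{tall}. Then there are $f\in C^\infty_c(U)$ and a $C^0$-neighborhood $\Omega$ of $e^{2f}g$ such that $\mathcal H^{d-5}(\sing T)>0$ for every $h\in\Omega$ and every $h$-minimizer $T$.
\end{thm}

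Next, the inequality \eqref{liu} can be made an equality. This proves the attainment part of Liu's conjecture for classes of embedded submanifolds.

\begin{thm}\label{texact}
Let $d,c,s$ be as in Theorem \ref{tall}. Suppose that $M$ is oriented and that $[\Si]\ne0$ is the class of an embedded oriented submanifold. Then there is a nonempty $C^2$-open set of metrics in which the singular set of every minimizer is exactly a $C^1$ embedded $s$-sphere. In particular, if $\max\{d-5,d-c\}\ge 0$, then equality holds in \eqref{liu} on a nonempty open set.
\end{thm}

By \cite{Thom}, Theorem \ref{texact} applies to a multiple of every class of infinite order on an oriented manifold. We do not prove the generic upper bound, and we do not decide the pairs $(d,c)$ left open in \cite{Liu}. See Section \ref{open}.

\subsection{Plan of our proof}
We use the same two singularities as Liu, each multiplied by $\R^s$. One is a pair of orthogonal $c$-planes, whose stability goes back to Morgan and Lawlor \cite{Law}. The other is the cone over the Veronese $\cpt$, whose link does not bound (compare \cite{HP}). There are three steps.

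\begin{enumerate}
\item \textbf{Inserting the cone.} In \cite{Liu} a whole representative is calibrated by Zhang's gluing method \cite{Zh}, and this is where smoothness of the class is used. We instead start from an existing minimizer, however singular, and alter it near one regular point. We make the altered piece cheap and its surroundings expensive. Related changes of metric appear in \cite{Zh,CS}.

\item \textbf{Regularity near the cone.} We show that a minimizer close to either cone has exactly one singular point in each slice, and that these points form a $C^1$ graph (Theorem \ref{treg}). The blow-up scheme is that of Simon \cite{Sim2}. To describe the singular set completely, that scheme needs points of high density all along the axis. This ``no gaps'' property has to be assumed or checked separately, as in \cite{CES}; see also \cite{SL} for special Lagrangians. We avoid it by deriving a Hardy inequality from a strict form of Lawlor's calibrations \cite{Law}. The absence of gaps is then a conclusion.

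\item \textbf{Rough perturbations.} If the metric is only $C^0$-close to the Euclidean one, minimizers need not be graphs over the cone. We show that they still have its tangent bundle, and we use a Pontryagin number.
\end{enumerate}
Perturbation methods produce minimal submanifolds modeled on these Veronese cones, both with isolated singularities \cite{CLW2} and with a singular circle \cite{MP}. Step (2) goes in the other direction: it describes every nearby minimizing current, with no assumption on its singular set.

\subsection{Overview of the paper}
Section \ref{sdef} fixes notation. Section \ref{scone} treats the calibrations and Jacobi fields of the two cones. Sections \ref{sins}, \ref{sreg} and \ref{srough} carry out the three steps. Section \ref{sconc} assembles the proofs.

\section{Basic definitions}\label{sdef}
\subsection{Area-minimizing currents}
Our references are \cite{Fed,Sim}. Put $n=d+c$. In $\R^n$ we write $\delta$ for the Euclidean metric, $B_\rho$ for open balls, and $\omega_d$ for the volume of the unit $d$-ball. Mass $\ms$, mass measure $\|T\|$ and distances are Euclidean unless a metric is indicated. A current is \emph{$g$-minimizing in an open set} if it has no boundary there and its $g$-mass cannot be lowered by adding an integral cycle compactly supported there. A point of $\supp T$ is \emph{regular} if near it $T$ is a multiple of an embedded submanifold, and \emph{singular} otherwise.

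We use three standard facts.

\begin{fact}\label{fcpt}
Let $g_j\to g$ locally uniformly on an open set, and let $T_j$ be $g_j$-minimizing there with locally bounded masses. Then a subsequence converges, as currents and as varifolds, to a $g$-minimizing current $T$, and the supports converge locally in Hausdorff distance. If $g_j\to g$ in $C^2$, then near each regular point of $T$ of multiplicity one, the $T_j$ are eventually single smooth graphs over $T$ that tend to zero in $C^{2,1/2}$.
\end{fact}
The first part is \cite[Theorem 34.5]{Sim}. Its proof, and the lower mass bound given by the isoperimetric inequality, need only uniform convergence of the metrics. The second part follows from \cite{All,DS} and Schauder estimates.

\begin{fact}[Allard \cite{All}]\label{fall}
The regular set of a minimizing current is dense in its support. There is $\e_A>0$ such that every point of the support with density less than $1+2\e_A$ is regular of multiplicity one. A nonzero $\delta$-minimizing current in $\R^n$ whose density at infinity is less than $1+2\e_A$ is a plane of multiplicity one.
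\end{fact}

\begin{fact}[Constancy theorem]\label{fconst}
A $d$-dimensional integral current without boundary that is supported in a connected oriented $d$-dimensional submanifold is an integer multiple of it.
\end{fact}

\subsection{The model cones}
Write $\R^n=\R^{m+c}\times\R^s$ with $m+s=d$, and write points as $X=(x,y)$. Put $r=|x|$, and call $A=\{x=0\}$ the \emph{axis}. A \emph{model cone} is $\bC=\bC_0\times\R^s$, where $\bC_0\subset\R^{m+c}$ is the cone over one of the following oriented links $V$.
\begin{itemize}
\item \textbf{Type I} ($3\le c\le d$, $m=c$). The link consists of the unit spheres of $\R^c\times\{0\}$ and $\{0\}\times\R^c$.
\item \textbf{Type II} ($d\ge5$, $c\ge3$, $m=5$). Identify $\R^8\subset\R^{5+c}$ with the traceless Hermitian $3\times3$ matrices, with the trace inner product. The link $V\cong\cpt$ is the $\operatorname{SU}(3)$-orbit of $\diag(2,-1,-1)/\sqrt6$.
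\end{itemize}
We put $D(X)=\dist(X,\supp\bC)$. The letter $C$ denotes constants that depend only on $\bC$.

The regular part of $\bC$ has one or two components. Fix one $d$-form $\eta_l$ for each component, compactly supported in $B_1$, with integral $1$ over that component and $0$ over the other.

\begin{defn}
A pair $(T,g)$ is \emph{admissible} if $g$ is a metric on $\overline B_3$, the current $T$ is $g$-minimizing in $B_3$, and
\[
\|T\|(B_3)\le\|\bC\|(B_3)+1,\qquad |T(\eta_l)-1|\le\tfrac12\quad\text{for each }l .
\]
Its \emph{height} is $H(T)=\int_{B_3}D^2\,d\|T\|$.
\end{defn}

Facts \ref{fcpt} and \ref{fconst} give the following at once.
\begin{fact}\label{fconv}
If $(T_j,g_j)$ are admissible, $H(T_j)\to0$, and $g_j$ converges uniformly to a constant metric, then $T_j\to\bC$ in $B_3$ in the sense of Fact \ref{fcpt}.
\end{fact}

\section{Calibrations and Jacobi fields of the model cones}\label{scone}
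\subsection{A strict calibration}
In this subsection the two planes of Type I need only be sufficiently close to orthogonal. The constants are uniform over such pairs.

For $p\in\bC_0\setminus\{0\}$ and $v\perp T_p\bC_0$, put
\[
\sigma=p/|p|,\qquad t=|v|/|p|,\qquad J=\det(I-\mathsf A_v/|p|),
\]
where $\mathsf A$ is the shape operator of $V$ at $\sigma$. The \emph{wedge} is the set of points $(p+v,y)$ with $t<t_1:=19/20$. On the wedge, $p$ and $v$ are smooth functions of $x$, and $p$ is the nearest point of $\bC_0$ to $x$. Moreover,
\begin{equation}\label{J}
J=1\ \text{ in Type I},\qquad (1-t^2/3)^2\le J\le1\ \text{ in Type II}.
\end{equation}
In Type I this is clear, since $t_1<1$. In Type II, take $\sigma=\diag(2,-1,-1)/\sqrt6$. Up to the stabilizer of $\sigma$, the $\R^8$-component of $v$ is $t'|p|\diag(0,1,-1)/\sqrt2$ with $0\le t'\le t$. The $\R^8$-component of $p+v$ then has a simple top eigenvalue, whose eigenline determines $\sigma$. Its gaps to the other two eigenvalues are those of $p$ multiplied by $1\mp t'/\sqrt3$. So $\mathsf A_v/|p|$ has eigenvalues $\pm t'/\sqrt3$, each twice. This gives \eqref{J}, and also shows that $V$ is minimal.

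For a unit simple $d$-vector $\xi$, put $\tau(X,\xi)=t+|\xi-\vec\bC(p)|$ in the wedge, and $\tau=1$ outside it. Here $\vec\bC(p)$ is the oriented tangent plane of $\bC$. Note that $D/r\le C\tau$.

\begin{lem}\label{lcal}
There is a bounded smooth $d$-form $\phi$ on $\R^n\setminus A$ such that $Z(\phi)=0$ for every compactly supported integral $d$-cycle $Z$ in $\R^n$, and
\begin{equation}\label{strict}
C^{-1}\tau^2\le e(X,\xi):=1-\langle\phi(X),\xi\rangle\le C\tau^2 .
\end{equation}
\end{lem}
\begin{proof}
We follow Lawlor's construction \cite{Law}. For a function $F(t)$ that vanishes near $t_1$, set
\[
\phi=d\beta,\qquad \beta=\tfrac1m|p|^mF(t)\,\sigma^*\vol_V\wedge\,dy^1\wedge\dots\wedge dy^s,
\]
extended by zero outside the wedge. The three terms of
\[
dx=\sigma\,d|p|+(|p|-\mathsf A_v)\,d\sigma+\nabla^\perp v
\]
are orthogonal. Hence
\[
\phi=J^{-1}\Big[\big(F-\tfrac tmF'\big)\,d|p|+\tfrac1mF'\,d|v|\Big]\wedge\vol_{T_\sigma V}\wedge\, dy^1\wedge\dots\wedge dy^s ,
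\]
with orthonormal factors. So $\phi$ is simple, and $|\phi|^2=J^{-2}G[F]$, where $G[F]=(F-tF'/m)^2+(F'/m)^2$.

Let $F_0=1-at^2$, with $a=9/8$ in Type I (Liu's profile for $c=3$) and $a=2$ in Type II. Its zero $t_0=a^{-1/2}$ is less than $t_1$. For $t\le t_0$ we have, in Type I,
\[
1-G[F_0]=\frac{at^2}{m^2}\big(2m(m-2)-(m-2)^2at^2-4a\big)\ge\frac{at^2}{m^2}\Big(m^2-\frac{17}2\Big)\ge\frac{at^2}{2m^2}.
\]
In Type II, $G[F_0]=1-\frac{44}{25}t^2+\frac{36}{25}t^4$ and $t^2\le\frac12$, so by \eqref{J},
\[
J^2-G[F_0]\ge t^2\Big(\frac{32}{75}-\frac{58}{75}t^2-\frac4{27}t^4\Big)\ge\Big(\frac1{25}-\frac1{27}\Big)t^2 .
\]
Now take $F=\chi(F_0)$, where $\chi$ is smooth, $0\le\chi'\le1$, $\chi(u)=u$ for $u\ge\e$, and $\chi(u)=0$ for $u\le-\e$. Where $|F_0|\le\e$ we have $G[F]\le G[F_0]+O(\e)$. The inequalities above are strict at $t_0$. So for small $\e$ we get $C^{-1}t^2\le1-|\phi|\le Ct^2$ on the whole wedge.

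For small $t$, the unit $d$-vector $\xi_\phi$ dual to $\phi$ is within $Ct$ of $\vec\bC(p)$, and $e=1-|\phi|+\frac12|\phi|\,|\xi-\xi_\phi|^2$. For $t$ bounded below, and outside the wedge, both $e$ and $\tau$ are comparable to $1$. This proves \eqref{strict}.

Finally, $|\beta|\le Cr$ and $\|Z\|(A)=0$. Cutting $\beta$ off in $\{r<\e\}$ and letting $\e\to0$ gives $Z(\phi)=0$.
\end{proof}

We write
\[
\cE(S)=\ms(S)-S(\phi)=\int e(X,\vec S)\,d\|S\| .
\]
This functional is subadditive and vanishes on pieces of $\bC$. If $\cE(S)=0$, then $S$ is supported in $\supp\bC$. Together with Fact \ref{fconst}, this gives the following.

\begin{fact}\label{funique}
$\bC\res B_4$ is the unique compactly supported integral current of least mass with its boundary.
\end{fact}

\subsection{Jacobi fields}
A normal field $u$ on $\bC\setminus A$ is a \emph{Jacobi field} if
\begin{equation}\label{jac}
u_{rr}+\frac{m-1}ru_r+\Delta_yu=\frac1{r^2}\cL u .
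\end{equation}
Here $\cL=\nabla^*\nabla-\mathcal A$ acts on the normal bundle of $V$ in the sphere, and $\langle\mathcal Av,w\rangle=\operatorname{tr}(\mathsf A_v\mathsf A_w)$. Translations and rotations of $\bC_0$ give eigensections of $\cL$ with eigenvalues $0$ and $m-1$.

The Type II case of the next lemma is due to Rauchenberger and Semmelmann \cite{RS}. We include a short computation.

\begin{lem}\label{lspec}
The only eigenvalues of $\cL$ in $(-\infty,m-1]$ are $0$ and $m-1$. The eigensections for $0$ are the fields $a^\perp$ with $a\in\R^{m+c}$. Those for $m-1$ are fields $(\sB\sigma)^\perp$, where $\sB$ is an arbitrary matrix in Type I and a skew matrix in Type II.
\end{lem}
\begin{proof}
In Type I, $\cL$ is the Laplacian on $\R^c$-valued functions on each of the two spheres, and the claim is clear.

In Type II, $V=\operatorname{SU}(3)/\operatorname{U}(2)$. Its normal bundle is the sum of $c-3$ trivial lines and the homogeneous bundle with fiber $\mathfrak{su}(2)$. Normalize the Casimir operator $\operatorname{Cas}$ of $\operatorname{SU}(3)$ so that it is the Laplacian on functions on $V$. The coordinate functions form the adjoint representation and have eigenvalue $4$. So on the representation of highest weight $(k,l)$,
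\[
\operatorname{Cas}=\tfrac49(k^2+kl+l^2+3k+3l).
\]
The center acts trivially, so only weights with $k\equiv l\pmod 3$ occur. The values are $0$ on $(0,0)$, $4$ on $(1,1)$, $8$ on $(3,0)$ and $(0,3)$, and more than $8$ otherwise.

On the trivial lines, $\cL=\operatorname{Cas}$. By Frobenius reciprocity, $(0,0)$ and $(1,1)$ occur once each. They give the constants and the coordinate functions, which are translations and rotations.

The $\mathfrak{su}(2)$-bundle has only one invariant connection, because the center of $\operatorname{U}(2)$ acts trivially on the fiber and fixes no tangent vector. The fiber is irreducible, so $\cL$ equals $\operatorname{Cas}$ plus a constant. Translations lie in the kernel, so $\cL=\operatorname{Cas}-4$. By Frobenius reciprocity, $(0,0)$ does not occur and $(1,1)$ occurs once. Each of $(3,0)$ and $(0,3)$ occurs at most once, since it restricts to $\operatorname{SU}(2)$ as $\bigoplus_{i=0}^3\operatorname{Sym}^i\mathbb C^2$. So $\cL\ge0$, its kernel consists of the $8$ translations, and the only other eigenvalue $\le 4$ is $4$, with multiplicity at most $20$.

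The $20$-dimensional module $\mathfrak{so}(8)/\mathfrak{su}(3)$ is irreducible, and $V$ is not $\operatorname{SO}(8)$-invariant. So this module injects into the normal fields, and rotations fill the eigenspace.
\end{proof}

Let $\mathfrak g=\mathfrak{gl}(n)$ in Type I and $\mathfrak g=\mathfrak{so}(n)$ in Type II.

\begin{lem}\label{llin}
There is $\gamma\in(1,2)$ with the following property. Let $u$ be a Jacobi field on $(\bC\setminus A)\cap B_{1/2}$ with $\int|u|^2r^{-2}\le1$. Then there are $a\in\R^n$ and $\sB\in\mathfrak g$ with $|a|+|\sB|\le C$ and
\[
\int_{\bC\cap B_\rho}|u-(a+\sB X)^\perp|^2\le C\rho^{d+2\gamma}\qquad\text{for }\rho\le\tfrac14 .
\]
\end{lem}
\begin{proof}
Regard functions of $(r,y)$ as functions of $(z,y)\in\R^m\times\R^s$ with $r=|z|$. The left side of \eqref{jac} is then the Laplacian $\Delta$ of $\R^d$.

The set $\{z=0\}$ is removable for harmonic or subharmonic functions $\psi$ with $\int\psi^2r^{-2}<\infty$. Indeed, cutting off a test function at scale $\e$ produces an error of at most $C\e^{-2}\int_{r<\e}|\psi|=O(\e^{m/2-1})$, and $m\ge3$.

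Expand $u$ in eigensections of $\cL$. A coefficient $u_i(r,y)$ with eigenvalue $0$ is harmonic and radial in $z$. Hence $u_i=a_i+b_i\cdot y+O(|X|^2)$. For a coefficient with eigenvalue $m-1$, the function $u_iz_1/|z|$ is harmonic and odd in $z_1$. Hence $u_i=c_ir+O(|X|^2)$. All constants here are bounded by $C$, by interior estimates. By Lemma \ref{lspec}, the leading terms add up to a field $(a+\sB X)^\perp$. Note that $y_ka^\perp$ comes from the skew matrix $a\otimes e_k-e_k\otimes a$, since the direction $e_k$ of $y_k$ is tangent to $\bC$.

Let $N(r,y)$ be the $L^2(V)$-norm of the remaining modes, and let $\lambda_*>m-1$ be the next eigenvalue. By \eqref{jac} and the Cauchy--Schwarz inequality,
\[
\Delta N\ge\lambda_*r^{-2}N\qquad\text{where }N>0 .
\]
So $N$ is subharmonic, and $N\le C$ on $B_{1/4}$. Choose $\gamma\in(1,2)$ with $\gamma(\gamma+m-2)<\lambda_*$. The function $b=r^\gamma+|y|^2$ satisfies $\Delta b\le\lambda_*r^{-2}b$ on a small ball $B_{r_0}$, and $b\ge r_0^2$ on its boundary. For large $C$, the function $(N-Cb)_+$ is therefore subharmonic in $B_{r_0}$ and vanishes on the boundary. Hence $N\le C|X|^\gamma$, and the lemma follows.
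\end{proof}

\section{Inserting a model cone into a minimizer}\label{sins}
This section proves the following lemma.

\begin{lem}\label{lins}
Let $[\Si],g,U$ be as in Theorem \ref{tall}, let $\bC$ be a model cone, and let $\e>0$. There are $f\in C_c^\infty(U)$, an embedding $\Psi:\overline B_3\to U$, a constant $\lambda_0>0$, and a $C^0$-neighborhood $\Omega_0$ of $e^{2f}g$ such that:
\begin{enumerate}
\item $\|\lambda_0\Psi^*(e^{2f}g)-\delta\|_{C^2}<\e$;
\item for every $h\in\Omega_0$ and every $h$-minimizer $T$, one of the two pairs $(\pm\Psi^{-1}_\#T,\lambda_0\Psi^*h)$ is admissible and has height less than $\e$.
\end{enumerate}
\end{lem}

\subsection{The altered piece}
The minimizer that we alter may have multiplicity $Q>1$. We therefore split a $Q$-fold plane into $Q$ sheets and tie them all to one copy of the cone.

\begin{lem}\label{lW}
Let $Q\ge1$ and let $P\subset\R^n$ be an oriented $d$-plane through $0$. There are $R>6$ and a locally integral current $W$ without boundary such that:
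\begin{enumerate}
\item $W=\bC$ in $B_5$, and $W=QP$ outside $B_{R-1}$;
\item for any $R'>R$, every integral current in $B_{R'}\setminus\overline B_4$ that has no boundary there and is supported in $\supp W$ is an integer multiple of $W$.
\end{enumerate}
\end{lem}
\begin{proof}
In $S^n=\R^n\cup\{\infty\}$ the cone $\bC$ is an integral cycle. Take a diffeomorphism of $S^n$ that is the identity on $\overline B_5$ and moves a point outside $\overline B_5\cup\supp\bC$ to $\infty$. The image $Z$ of $\bC$ is a cycle supported in some ball $B_{R_0}$ with $R_0>5$. It equals $\bC$ in $B_5$, and it is singular only along an $s$-sphere.

Let $\nu$ be a unit normal of $P$. Let $\psi\ge0$ be a smooth function on $P$ that is positive exactly on $P\cap B_{2R_0}$ and at least $R_0$ on $P\cap B_{R_0}$. The graphs of $\psi\nu,2\psi\nu,\dots,Q\psi\nu$ avoid $B_{R_0}$ and are disjoint over $P\cap B_{2R_0}$. Add these graphs to $Z$.

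Now consider the $Q$ open sheets over $P\cap B_{2R_0}$, and the one or two components of the regular set of $Z$ outside $\overline B_4$. Join them all by oriented connected sums along disjoint arcs that avoid $\overline B_5$ and meet the supports only at their endpoints. This is possible because $c\ge2$. The result is $W$. The joined pieces form a connected manifold of multiplicity one, and (1) holds for large $R$.

Let $S$ be as in (2). By Fact \ref{fconst}, $S=lW$ on this connected manifold for some $l\in\Z$. The singular sphere is $\mathcal H^d$-null, so $S-lW$ is supported in $P\setminus B_{2R_0}$. Applying Fact \ref{fconst} to $P\cap(B_{R'}\setminus\overline B_4)$ shows that $S-lW=0$.
\end{proof}

\subsection{Choosing the multiplicity}
By Fact \ref{fall}, some $g$-minimizer has a regular point in $U$. Choose coordinates centered at this point, with $g(0)=\delta$, in which the minimizer is a multiple of a plane $P$. Let $O$ be a small coordinate ball centered at $0$ whose closure lies in $U$ and in the chart.

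Let $\mu_0$ be the least $g$-mass in $[\Si]$, and put
\[
\mu(l)=\inf\{\ms_g(S):S\in[\Si],\ S\res O=lP\res O\}\in[\mu_0,\infty],\qquad l\in\Z .
\]
Each finite infimum is attained, and $\mu(l)\ge|l|\,\ms_g(P\res O)$. So there is a largest value $Q\ge1$ of $|l|$ with $\mu(l)=\mu_0$. Orient $P$ so that $\mu(Q)=\mu_0$, and let $T_0$ attain $\mu(Q)$. By the linear growth of $\mu$, there is $\e_0>0$ with
\begin{equation}\label{gap}
\mu(l)\ge\mu_0+\e_0|l|\qquad\text{for }|l|>Q .
\end{equation}
Take $W$ and $R$ from Lemma \ref{lW}, and fix $\lambda\in(0,1)$ with
\begin{equation}\label{cheap}
\lambda\,\ms(W\res B_R)<\tfrac12Q\,\ms(P\res B_R).
\end{equation}

\subsection{A degenerate conformal factor}
For small $\kappa>0$, let $W_\kappa$ be $W$ scaled by $\kappa$, and put
\[
\Gamma=\overline B_{4\kappa}\cup(O\cap\supp W_\kappa),\qquad \Gamma_0=\Gamma\cap\overline B_{\kappa R}.
\]
Define a lower semicontinuous weight $w$ on $M$ by $w=\lambda$ on $\Gamma_0$, $w=\infty$ on $O\setminus\Gamma$, and $w=1$ elsewhere. Write $\ms_w(S)=\int w\,d\|S\|_g$, and let $\Psi(X)=\kappa X$ in our coordinates.

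\begin{lem}\label{lw}
As $\kappa\to0$, for any minimizers $S$ of $\ms_w$ in $[\Si]$ and suitable signs, the currents $\pm\Psi^{-1}_\#S\res\overline B_4$ converge to $\bC\res B_4$, together with their mass measures.
\end{lem}
\begin{proof}
The current $T_0+(W_\kappa-QP)\res O$ lies in $[\Si]$. By \eqref{cheap}, its $w$-mass is less than $\mu_0$ for small $\kappa$. So $\ms_w(S)<\mu_0$. In particular $O\cap\supp S\subset\Gamma$, and Lemma \ref{lW} gives
\[
S=lW_\kappa\quad\text{in }O\setminus\overline B_{4\kappa},\qquad\text{for some }l\in\Z .
\]
Replacing $S\res O$ by $lQP\res O$ changes $S$ by a cycle in $\overline B_{\kappa R}$, so it preserves the class. Therefore
\[
\mu_0>\ms_w(S)\ge\mu(lQ)-|l|Q\,\ms_g(P\res B_{\kappa R}).
\]
This excludes $l=0$. By \eqref{gap} it also excludes $|l|\ge2$, once $\ms_g(P\res B_{\kappa R})<\e_0$. So $l=\pm1$.

Thus $lS\res\overline B_{4\kappa}$ has the same boundary as $\bC\res B_{4\kappa}$. Its $g$-mass is no larger, because $S$ minimizes $\ms_w$ and $w$ is constant on $\overline B_{4\kappa}$. Since $\kappa^{-2}\Psi^*g\to\delta$, the lemma follows from the compactness theorem for integral currents and Fact \ref{funique}.
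\end{proof}

\subsection{Proof of Lemma \ref{lins}}
Fix $\kappa$ so small that $\|\kappa^{-2}\Psi^*g-\delta\|_{C^2}<\e$ and the following holds. For every minimizer $S$ of $\ms_w$, one of $\pm\Psi^{-1}_\#S$ strictly satisfies the inequalities defining admissibility and the inequality $H<\e$, even with $\overline B_3$ in place of $B_3$. This is possible by Lemma \ref{lw}.

Choose smooth functions $\psi_0,\psi_1\ge0$ on $M$ with zero sets $\Gamma_0$ and $\Gamma\cup(M\setminus O)$. Let $\chi$ be smooth and nondecreasing, with $\chi(0)=0$ and $\chi=1$ on $[1,\infty)$. Put
\[
w_j=\lambda+(1-\lambda)\chi(j\psi_0)+j\psi_1,\qquad g_j=w_j^{2/d}g .
\]
Then $w_j$ increases to $w$, and $w_j=\lambda$ on $\overline B_{4\kappa}$. For large $j$, also $w_j=1$ outside $O$. We claim that for some large $j$ the lemma holds with
\[
e^{2f}g=g_j,\qquad\lambda_0=\kappa^{-2}\lambda^{-2/d},\qquad\Omega_0=\{h:(1-\tfrac1j)g_j<h<(1+\tfrac1j)g_j\}.
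\]
Part (1) is clear. If (2) failed for all large $j$, we would get metrics $h_j$ in these neighborhoods and $h_j$-minimizers $T_j$ violating it. For every $S'\in[\Si]$ and fixed $i$,
\[
\limsup_j\ms_{w_i}(T_j)\le\limsup_j\ms_{w_j}(T_j)\le\ms_w(S').
\]
Since $w_i\ge\lambda$, the masses are bounded, and a subsequence converges to some $S\in[\Si]$. By lower semicontinuity, and then monotone convergence in $i$, the current $S$ minimizes $\ms_w$.

On $B_{4\kappa}$ the metrics $h_j$ converge uniformly to $\lambda^{2/d}g$. By Fact \ref{fcpt}, $T_j\to S$ there as varifolds. By the choice of $\kappa$, the currents $T_j$ satisfy (2) for large $j$. This is a contradiction. \qed

\section{The model cones have persistent singular sets}\label{sreg}
The goal of this section is the following regularity theorem.

\begin{thm}\label{treg}
For each model cone there is $\e>0$ with the following property. If $(T,g)$ is admissible, $H(T)<\e$ and $\|g-\delta\|_{C^2}<\e$, then
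\[
\sing T\cap\{|x|<\tfrac14,\ |y|<\tfrac14\}
\]
is the graph of a $C^1$ function of $y$, defined on all of $\{|y|<\frac14\}$.
\end{thm}

Let $\cQ$ be the set of all constant metrics in Type I, and let $\cQ=\{\delta\}$ in Type II. The cone $\bC$ is minimal for every $q\in\cQ$. Define
\[
\Lambda(g)=\inf_{q\in\cQ}\|g-q\|_{C^2(B_3)},\qquad E(T,g)^2=H(T)+\Lambda(g)^{1/2}.
\]
Thus $\Lambda\le E^4$, which makes the metric negligible in blow-ups.

\subsection{A Hardy inequality}
\begin{lem}\label{lhardy}
If $(T,g)$ is admissible and $H(T)$ and $\|g-\delta\|_{C^2}$ are small enough, then
\[
\int_{B_1}\frac{D^2}{r^2}\,d\|T\|\le C\big(H(T)+\Lambda(g)\big).
\]
\end{lem}
\begin{proof}
Make a linear change of coordinates, close to the identity and preserving $A$, that turns the metric of $\cQ$ nearest to $g$ into $\delta$. Then $|g-\delta|\le C\Lambda$. In Type I the two planes become nearly orthogonal, so Lemma \ref{lcal} applies. The quantities $D$, $r$ and $\|T\|$ change by bounded factors.

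\emph{The competitor.} Let $\chi$ be smooth, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. Put $\Pi(X)=(\chi(t)p,y)$ in the wedge and $\Pi(X)=(0,y)$ outside it. This is a Lipschitz retraction onto $\supp\bC$, smooth off $A$, with $|\Pi(X)-X|\le CD$.

Let $S=T\res B_{5/2}$. By Facts \ref{fconv} and \ref{fcpt}, we may assume that $|\Pi(X)-X|<\frac1{10}$ on $\supp S$, and that $S$ is a single graph near a fixed regular point of each component of $\bC$. Then Fact \ref{fconst} gives $\Pi_\#S=\bC$ in $B_2$.

Put $S_a=S\res\Pi^{-1}(B_a)$ and $\mathcal I(a)=\cE(S_a)$. Given $\frac32\le a<b\le2$, choose a smooth function $\zeta$ of $|\Pi(X)|$ with values in $[0,1]$, such that $\zeta=1$ for $|\Pi|\le a$, $\zeta=0$ for $|\Pi|\ge b$, and $|d\zeta|\le C/(b-a)$. Set
\[
\Phi(X)=X+\zeta\,(\Pi(X)-X).
\]
Then $\Phi_\#S_b-S_b$ is a cycle with compact support in $B_{5/2}$. Minimality gives $\ms(S_b)\le\ms(\Phi_\#S_b)+C\Lambda$, and Lemma \ref{lcal} gives $S_b(\phi)=\Phi_\#S_b(\phi)$. Also $\Phi_\#S_a=\bC\res B_a$, on which $\cE$ vanishes. Hence
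\begin{equation}\label{comp}
\mathcal I(b)\le\cE\big(\Phi_\#(S_b-S_a)\big)+C\Lambda .
\end{equation}

\emph{A pointwise estimate.} Put $\ell=D/(b-a)$. We claim that for every unit simple $d$-vector $\xi$ at $X\notin A$,
\begin{equation}\label{point}
|\Phi_*\xi|-\langle\phi(\Phi(X)),\Phi_*\xi\rangle\le C(\tau^2+\ell^2).
\end{equation}
We have
\[
d\Phi=(1-\zeta)I+\zeta\,d\Pi+(\Pi(X)-X)\otimes d\zeta .
\]
The last term has rank at most one and norm at most $C\ell$, so $|\Phi_*\xi|\le C(1+\ell)$. This proves \eqref{point} when $\tau+\ell$ is bounded below.

When $\tau+\ell$ is small, $\Phi(X)=(p+(1-\zeta)v,y)$ has the same $p$ as $X$ and no larger $t$. Moreover, $d\Pi$ is within $Ct$ of the orthogonal projection onto the tangent plane of $\bC$ at $p$. So $\Phi_*\xi=\vec\bC(p)+O(\tau+\ell)$, and \eqref{point} follows from the upper bound in \eqref{strict}.

\emph{Filling the hole.} Apply the area formula to \eqref{comp}. (Points sent into $A$ contribute nothing.) Using \eqref{point} and the lower bound in \eqref{strict}, we get
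\[
\mathcal I(a)\le \mathcal I(b)\le C_1\big(\mathcal I(b)-\mathcal I(a)\big)+C_1\big((b-a)^{-2}H+\Lambda\big).
\]
Therefore
\[
\mathcal I(a)\le\frac{C_1}{C_1+1}\mathcal I(b)+(b-a)^{-2}H+\Lambda .
\]
The standard iteration lemma \cite[Lemma 6.1]{Giu} gives $\mathcal I(\frac32)\le C(H+\Lambda)$. Since $D^2/r^2\le C\tau^2\le Ce$, the lemma follows.
\end{proof}

\subsection{Decay of the excess}
For an affine map $\psi(X)=z+\theta LX$, write $T_\psi=\psi^{-1}_\#T$ and $g_\psi=\theta^{-2}\psi^*g$, both restricted to $B_3$.

\begin{lem}\label{ldecay}
There are $\theta\in(0,\frac1{100})$, $\e_1>0$ and $C_*$ with the following property. Let $(T,g)$ be admissible with $E=E(T,g)\le\e_1$ and $\|g-\delta\|_{C^2}\le\e_1$. Let $\bar y\in A$ with $|\bar y|\le\frac12$. Then there is a map
\[
\psi(X)=\bar y+a+\theta LX,\qquad|a|+|L-I|\le C_*E,
\]
such that $(T_\psi,g_\psi)$ is admissible and $E(T_\psi,g_\psi)\le\frac12E$.
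\end{lem}
\begin{proof}
If $E=0$, then $T=\bC$ and we take $a=0$, $L=I$. Otherwise we argue by contradiction. Take admissible pairs $(T_j,g_j)$ with $0<E_j\to0$ and $g_j\to\delta$ in $C^2$, and points $y_j\to y_\infty$ of $A$ with $|y_j|\le\frac12$. It suffices to verify the conclusion along a subsequence, with $\theta$ and $C_*$ independent of the sequence.

By Facts \ref{fconv} and \ref{fcpt}, over compact subsets of $B_3\setminus A$ the current $T_j$ is the graph of a normal field $u_j$ on $\bC$, with $u_j\to0$ in $C^{2,1/2}$. Let $q_j\in\cQ$ be nearest to $g_j$. The graph has $q_j$-mean curvature $O(E_j^4)$ in $C^{0,1/2}$, and $\bC$ is $q_j$-minimal. Also, the local $L^2$-norms of $u_j$ are $O(E_j)$. By Schauder estimates, a subsequence of $u_j/E_j$ converges locally in $C^2$ to a Jacobi field $u$. By Lemma \ref{lhardy},
\[
\int_{\bC\cap B_1}|u|^2r^{-2}\le C .
\]
Apply Lemma \ref{llin} around $y_\infty$ to get $a$ and $\sB$ with $|a|+|\sB|\le C$. Define
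\[
z_j=y_j+E_ja,\qquad\psi_j(X)=z_j+\theta L_jX,
\]
where $L_j=e^{E_j\sB}$ in Type I and $L_j=g_j(z_j)^{-1/2}e^{E_j\sB}$ in Type II. In both cases $L_j=I+E_j\sB+O(E_j^2)$, which determines $C_*$.

The pair $(T_{j,\psi_j},g_{j,\psi_j})$ is admissible for large $j$, since $T_{j,\psi_j}\to\bC$ in a neighborhood of $\overline B_3$. By the choice of $L_j$, the value of $g_{j,\psi_j}$ at $0$ lies in $\cQ$. Hence
\begin{equation}\label{lam}
\Lambda(g_{j,\psi_j})\le C\theta\Lambda(g_j).
\end{equation}

The cone $\bC_j=\psi_j(\bC)$ is the image of $\bC$ under a map of the form
\[
X\mapsto X+E_j\big(a+\sB(X-y_j)\big)+O(E_j^2).
\]
Fix $\rho>0$. On $B_1\cap\{r\ge\rho\}$, the function $E_j^{-1}\dist(\cdot,\bC_j)$ on $\supp T_j$ converges uniformly to $|u-(a+\sB(X-y_\infty))^\perp|$. Near the axis we use $\dist(\cdot,\bC_j)\le D+CE_j$ and Lemma \ref{lhardy}, which give
\[
\limsup_jE_j^{-2}\int_{B_1\cap\{r<\rho\}}\dist(X,\bC_j)^2\,d\|T_j\|\le C(\rho^2+\rho^m).
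\]
Letting $\rho\to0$, we obtain
\[
\limsup_j\frac{H(T_{j,\psi_j})}{E_j^2}\le \frac{C}{\theta^{d+2}}\int_{\bC\cap B_{4\theta}(y_\infty)}\big|u-(a+\sB(X-y_\infty))^\perp\big|^2\le C\theta^{2\gamma-2}.
\]
Together with \eqref{lam}, this bounds the upper limit of $E(T_{j,\psi_j},g_{j,\psi_j})^2/E_j^2$ by $C(\theta^{2\gamma-2}+\theta^{1/2})$. We fix $\theta$ so that this is at most $\frac18$.
\end{proof}

\subsection{Proof of Theorem \ref{treg}}
Let $\pi$ be the orthogonal projection onto $A$.

\emph{Chains.} Start from $(T,g)$ and apply Lemma \ref{ldecay} repeatedly, with any choices of $y_i\in A\cap\overline B_{1/2}$. This gives maps $\psi_i(X)=y_i+a_i+\theta L_iX$, compositions
\[
\Psi_i=\psi_0\circ\dots\circ\psi_{i-1},\qquad\Psi_i(X)=z_i+\theta^iG_iX,
\]
and admissible pairs $(T_i,g_i)=(\Psi_{i\,\#}^{-1}T,\theta^{-2i}\Psi_i^*g)$ with $E_i\le2^{-i}E_0$. We call such a sequence a \emph{chain}. Along a chain,
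\[
|G_i-I|\le CE_0,\qquad\|g_i-\delta\|_{C^2}\le C(E_0+\|g-\delta\|_{C^2}).
\]
So for small $\e$ every chain continues indefinitely. The matrices $G_i$ converge to some $G_\infty$, with $|G_i-G_\infty|\le C2^{-i}E_0$. The points $z_i$ converge to some $z$, with $\Psi_i^{-1}(z)\in B_1$ for all $i$.

By Fact \ref{fconv}, $T_i\to\bC$. If $z$ were a regular point of $T$, or lay outside its support, then a subsequence of $T_i$ would converge to a multiple of a plane. So \emph{the limit of every chain is a singular point of $T$.}

Facts \ref{fconv} and \ref{fcpt} also show that singular points approach the axis as $E\to0$. Thus for small $\e$ there is a sequence $\rho_i\to0$ with $\rho_i\le\theta/100$, the same for all chains, such that
\begin{equation}\label{near}
\sing T_i\cap B_2\subset\{r\le\rho_i\}.
\end{equation}

\emph{Every slice contains a singular point.} Let $y^*\in A$ with $|y^*|<\frac14$. Build a chain by choosing $y_i\in A$ with $\pi\Psi_i(y_i)=y^*$. Then $y_0=y^*$, and
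\[
\theta\,\pi G_{i+1}y_{i+1}=-\pi G_ia_i .
\]
So $|y_{i+1}|\le CE_i/\theta\le\frac12$, and the choices are allowed. The limit $z$ is singular and satisfies $\pi z=y^*$. By \eqref{near}, $r(z)<\frac14$.

\emph{The singular points form a $C^1$ graph.} Let $Z\in\sing T\cap B_{1/2}$. Build a chain by choosing $y_i=\pi Z_i$, where $Z_i=\Psi_i^{-1}(Z)$. By induction and \eqref{near},
\[
|Z_{i+1}|\le2\theta^{-1}(\rho_i+C_*E_i)<\tfrac12,
\]
so these choices are allowed too.

Let $Z'\neq Z$ be another singular point in $B_{1/2}$, and put $Z_i'=\Psi_i^{-1}(Z')$. Let $i$ be the last index with $|Z_i'-Z_i|\le1$. Then $|Z_i'-Z_i|\ge\theta/2$, and both points satisfy \eqref{near}. So the unit vector along $Z_i'-Z_i$ is within $4\rho_i/\theta$ of $A$.

Now $Z'-Z=\theta^iG_i(Z_i'-Z_i)$. Hence the unit vector along $Z'-Z$ is within $\frac1{10}$ of $A$, and within $C(\rho_i/\theta+2^{-i})$ of the plane $G_\infty A$. The first bound shows that the singular set in $B_{1/2}$ lies in a Lipschitz graph over $A$. The index $i$ tends to infinity uniformly as $|Z'-Z|\to0$. So the second bound shows that the graph over $\{|y|<\frac14\}$ is uniformly differentiable, and hence $C^1$. \qed

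\section{The $\cpt$ cone persists under $C^0$ perturbations}\label{srough}
\begin{lem}\label{lrough}
Let $\bC$ be of Type II. There is $\e>0$ with the following property. If $(T,g)$ is admissible, $H(T)<\e$ and $\|g-\delta\|_{C^0}<\e$, then $\sing T$ meets $\{y=y^*\}$ for every $|y^*|<1$.
\end{lem}
\begin{proof}
It suffices to prove the conclusion for large $j$ along any admissible sequence $(T_j,g_j)$ with $H(T_j)\to0$ and $g_j\to\delta$ uniformly. By Fact \ref{fconv}, $T_j\to\bC$. Put
\[
\cK=\{\tfrac12\le r\le\tfrac32,\ |y|\le\tfrac32\},\qquad N_j=\cK\cap\supp T_j .
\]
For large $j$ the set $N_j$ lies in the wedge, so the map $\sigma:N_j\to V$ is defined.

\emph{Step 1: $T_j$ is regular in $\cK$.} Choose $\rho_0<\frac14$ such that $\|\bC\|(B_\rho(X))\le(1+\e_A/2)\omega_d\rho^d$ for all $X\in\cK$ and $\rho\le\rho_0$. We claim that for large $j$,
\begin{equation}\label{ratio}
\|T_j\|(B_\rho(X))\le(1+\e_A)\omega_d\rho^d\qquad\text{for all }X\in\cK,\ \rho\le\rho_0 .
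\end{equation}
If not, choose $X_j$ and $\rho_j$ violating \eqref{ratio}, with $\rho_j$ more than half the supremum of all violating radii. Since $\|T_j\|\to\|\bC\|$, we have $\rho_j\to0$. Rescale $T_j$ about $X_j$ by $\rho_j^{-1}$. By Fact \ref{fcpt}, a subsequence converges to a $\delta$-minimizing current in $\R^n$ with density at infinity at most $1+\e_A$. By Fact \ref{fall}, the limit is zero or a plane of multiplicity one. Its mass in $\overline B_1$ is then at most $\omega_d$, which contradicts the choice of $\rho_j$.

By \eqref{ratio}, the $g_j$-density of $T_j$ on $N_j$ is less than $1+2\e_A$ for large $j$. So $T_j$ is regular with multiplicity one there. The same compactness argument shows that for any $X_j\in N_j$ and any $\rho_j\to0$, the rescaled currents subconverge to a plane of multiplicity one through $0$.

\emph{Step 2: the tangent bundle.} For $X\in N_j$, put
\[
\mathsf M_j(X,\rho)=\rho^{-d-2}\int\chi\Big(\frac{|Y-X|}{\rho}\Big)(Y-X)\otimes(Y-X)\,d\|T_j\|(Y).
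\]
Here $\chi\ge0$ is smooth and supported in $[0,1)$. It is normalized so that for a $d$-plane through $X$ the integral gives the orthogonal projection onto that plane.

By the last sentence of Step 1, there is $\rho_1>0$ such that, for large $j$ and all $\rho\le\rho_1$, the matrix $\mathsf M_j(X,\rho)$ is within $\frac14$ of an orthogonal projection of rank $d$. Its eigenvectors with eigenvalue greater than $\frac12$ therefore span a $d$-plane that depends continuously on $(X,\rho)$.

For fixed $j$, this plane converges uniformly to the tangent plane of $T_j$ as $\rho\to0$. At $\rho=\rho_1$ it is close to the tangent plane of $\bC$ at the nearest point, provided $\rho_1$ is small and $j$ is large. Homotopic Gauss maps define isomorphic bundles. So the tangent bundle of $T_j$ over $N_j$ is isomorphic to $\sigma^*TV\oplus\R^{s+1}$.

\emph{Step 3: a Pontryagin number.} The map $(\sigma,r,y)$ is proper from the part of $N_j$ in the interior of $\cK$ to $V\times(\frac12,\frac32)\times\{|y|<\frac32\}$. Since $T_j\to\bC$, it has degree $\pm1$ for large $j$.

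Suppose that $\{y=y^*,\ r\le\frac32\}$ contains no singular point of $T_j$. Then neither do nearby slices. By Sard's theorem there are $y'$ near $y^*$ and $r'\in(\frac12,\frac32)$ such that
\[
Y=\supp T_j\cap\{y=y',\ r\le r'\}
\]
is a compact oriented $5$-manifold, whose boundary is a regular fiber of $(r,y)$ in $N_j$. Thus $\sigma:\partial Y\to\cpt$ has degree $\pm1$, and $\partial Y$ has trivial normal bundle in $N_j$. By Step 2,
\[
p_1[\partial Y]=\pm p_1[\cpt]=\pm3 .
\]
But the Pontryagin numbers of an oriented boundary vanish \cite{MS}. This is a contradiction.
\end{proof}

\section{Conclusions and remarks}\label{sconc}
In this section $\bC$ is of Type I if we are proving the case $s=d-c$, and of Type II for the case $s=d-5$.

\subsection{Proof of Theorems \ref{tall} and \ref{tczero}}
For Theorem \ref{tall}, apply Lemma \ref{lins} with the $\e$ of Theorem \ref{treg}, and put
\[
\Omega=\{h\in\Omega_0:\|\lambda_0\Psi^*h-\delta\|_{C^2}<\e\}.
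\]
This is a $C^2$-neighborhood of $e^{2f}g$. By Theorem \ref{treg}, for $h\in\Omega$ the singular set of every $h$-minimizer contains a $C^1$ graph over an $s$-ball.

For Theorem \ref{tczero}, use the $\e$ of Lemma \ref{lrough}, and define $\Omega$ with the $C^0$-norm instead. In the chart $\Psi$, the singular set of every minimizer projects onto a set containing a $(d-5)$-ball. So it has positive $\mathcal H^{d-5}$-measure. \qed

\subsection{Proof of Theorem \ref{texact}}
After taking connected sums, the submanifold representing $[\Si]$ is connected. We use the following case of \cite[Lemma 6.0.1]{Liu}, which rests on \cite{Zh}.

\begin{fact}
Let $M$ be oriented, let $d,c\ge3$, and let $[\Si]\neq0$ be the class of a connected embedded submanifold. Then there are a metric $h$ and a cycle $W$ of multiplicity one such that every $h$-minimizer is $W$ or $-W$. The singular set of $W$ is an $s$-sphere. It has a neighborhood isometric to the product of a ball in $\R^{m+c}$ with the round sphere $S^s$, and in this neighborhood $W=\bC_0\times S^s$.
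\end{fact}

Near each point of $\sing W$, use the product coordinates $(x,y)$, with normal coordinates $y$ on $S^s$. Rescale them by a fixed large factor. In these charts $W=\pm\bC$ and $\|h-\delta\|_{C^2}<\e/2$, with $\e$ as in Theorem \ref{treg}. Finitely many of the sets $\{|x|<\frac14,|y|<\frac14\}$ cover a tubular neighborhood of $\sing W$.

Let $h_j\to h$ in $C^2$, and let $T_j$ be $h_j$-minimizers. A subsequence converges to $\pm W$. By Fact \ref{fcpt}, for large $j$ the current $T_j$ is regular outside the tubular neighborhood, and up to sign it satisfies the hypotheses of Theorem \ref{treg} in each of the finitely many charts. So $\sing T_j$ is the graph of a $C^1$ map from $S^s$ to $\R^{m+c}$. The sequence was arbitrary, so the same holds for all minimizers of all metrics in a $C^2$-neighborhood of $h$. \qed

\subsection{About what remains open}\label{open}
The complete statement would be that $\max\{d-5,d-c\}$ bounds the dimension of the singular set in \emph{generic} metrics when $d,c\ge3$, and that minimizers are generically smooth when $c\le 2$ or $d\le2$ \cite[Conjectures 1 and 2]{Liu}. We neither prove nor disprove this. Our upper bound holds only on the open sets of Theorem \ref{texact}, and only for classes of embedded submanifolds. We also do not know whether the bound $d-c$ survives $C^0$ perturbations.

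To raise the lower bound by the present method, one would need a new oriented cone satisfying Lemmas \ref{lcal} and \ref{lspec}, either of dimension $3$ or $4$ or of codimension $2$. By \cite{CLW}, the index condition contained in Lemma \ref{lspec} is necessary for a strongly isolated singularity to occur in a generic metric. Bernstein and Ketover \cite{BK} have ruled out connected oriented links of codimension $2$ with this index in even-dimensional spheres.

\end{document}
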